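\documentclass[pre,a4paper,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\zb}{\bar z}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\arr}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Multiplication law for non-hermitian random matrices from a single projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the multiplication law of Burda, Janik and Nowak for
free non-hermitian matrices. The proof consists of applying one orthogonal
projection to the equation defining a resolvent, and of inverting one
$2\times2$ matrix. It uses no diagrams, cumulants or linearization, and works
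directly inside the spectrum. The regulator is kept throughout, and the left and
right rotations in the law turn out to supply the phase that makes it positive.
Either factor, or both, may be centered. We also identify the matrix which the
law computes and show how to recover the eigenvector correlator of the product.
\end{abstract}

\maketitle

\section{Introduction}

The spectra of sums and products of free hermitian matrices are governed by
Voiculescu's R and S transforms~\cite{VDN}. For non-hermitian matrices the
Green's function and the R transform become $2\times2$ matrices, and the addition
law keeps its form~\cite{JNPZ,FZ}. Products are harder, because taking the adjoint
reverses the order of the factors. Burda, Janik and Nowak~\cite{BJN} nevertheless
found a multiplication law, reviewed and applied in~\cite{BURDA,BS}. They summed
planar diagrams for a $4N\times4N$ block matrix, inverted the resulting $4\times4$
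Dyson--Schwinger equation, and found a factorized self-energy by comparing
numerators and determinants.

Other approaches have been developed since. Belinschi, \'Sniady and
Speicher~\cite{BSS} treat any polynomial in free variables rigorously. For a
product they linearize to a $6\times6$ matrix and invoke the operator-valued
subordination theorem of~\cite{BMS}. Speicher's short proof~\cite{SPEICHER} of
Dykema's theorem on the operator-valued S transform~\cite{DYKEMA} starts from
cumulant relations which amount to the law without rotations. These are relations
between formal series, and they do not by themselves reach the interior of the
spectrum. The analytic theory of operator-valued products in~\cite{BSTV} requires
a positive factor. Recently Bousseyroux and Potters~\cite{BP} derived a different
system for the density and the eigenvector overlap of a product, with branches to
be chosen appropriately.

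In this work we obtain the law from the definition of freeness in two steps. The
first is an identity for the resolvent of a product, which follows from a
three-line computation. The second is a triangular choice of the two factors,
which makes the regularized Green's function an element of that resolvent. The
equations then hold at every $z\ne0$ without summing a series, solving a fixed
point problem or continuing analytically.

Several ingredients are known. The identity of the first step is a form of the
subordination discovered by Biane and Voiculescu~\cite{BIANE,VCOALG}. Versions of
it follow from Boolean cumulants~\cite{LS} or, for random matrices, from the
invariance of the Haar measure~\cite{PV}. Subspaces of words with a prescribed
last letter were used to study subordination by Lenczewski~\cite{LEN}. The
projection on such a subspace, with its finite rank commutators, is familiar from
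the K-theory of free groups~\cite{JV,CONNES}. Our contribution is to apply it
directly to the resolvent and to combine it with the triangular regulator.

In Section~\ref{main} we state the results. Section~\ref{free} recalls the
definitions. The proof is in Section~\ref{law}, where we first treat a general
product, including the hermitian case, then non-hermitian matrices, and finally
the S transform. Section~\ref{examples} contains two examples, and a summary
closes the paper.

\section{Main results}\label{main}

Let $A$ and $B$ be free and non-zero, and let $\tau$ denote the large $N$ limit of
$\frac1N\langle{\rm Tr}\,\cdot\,\rangle$. We take $A$ and $B$ bounded. Unbounded
factors with finite moments are covered at the end of Section~\ref{nonherm}. The
regularized Green's function of the product is
\begin{equation}
g_\epsilon(z)=\tau\!\left[h^\dagger(hh^\dagger+\epsilon^2)^{-1}\right],
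\qquad h=z-AB,\qquad \epsilon>0 .
\label{green}
\end{equation}
As in~\cite{BJN}, the limit $N\to\infty$ is taken first, and the density is defined
as $\rho=\lim_{\epsilon\to0}\frac1\pi\partial_{\zb}g_\epsilon$. This is the Brown
measure of $AB$~\cite{BSS}.

Write $\RR_A$ and $\RR_B$ for the $2\times2$ R transforms of
$\bA=\diag(A,A^\dagger)$ and $\bB=\diag(B,B^\dagger)$. For $z=|z|e^{i\phi}\ne0$ put
\[
\ZZ=\diag(z,\zb),\qquad U=\diag(e^{i\phi/4},e^{-i\phi/4}),\qquad
[C]^L=UCU^\dagger,\qquad [C]^R=U^\dagger CU .
\]
The multiplication law of~\cite{BJN} is the system
\begin{equation}
\begin{aligned}
\RR_{AB}(\GG)&=[\RR_A(\GG_B)]^L\,[\RR_B(\GG_A)]^R,\\
[\GG_A]^R&=\GG\,[\RR_A(\GG_B)]^L,\\
[\GG_B]^L&=[\RR_B(\GG_A)]^R\,\GG,
\end{aligned}
\label{BJNlaw}
\end{equation}
where $\GG=(\ZZ-\RR_{AB}(\GG))^{-1}$ and $\GG_{11}$ is the Green's function of
$AB$. We prove it in the following form, in which $e_{12},e_{21}$ are matrix units
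and $\delta=\epsilon/\sqrt{|z|}$.

\medskip
\noindent\textbf{Theorem.} \emph{(a) For every $z\ne0$ and $\epsilon>0$ there are
invertible $2\times2$ matrices $\GG,\GG_A,\GG_B$ such that $\GG_{11}=g_\epsilon(z)$
and}
\begin{equation}
\begin{gathered}
\ZZ-\GG^{-1}=[\Sigma_A]^L[\Sigma_B]^R,\qquad
[\GG_A]^R=\GG\,[\Sigma_A]^L,\qquad
[\GG_B]^L=[\Sigma_B]^R\,\GG,\\
\Sigma_A=\RR_A(\GG_B)-i\delta e_{12},\qquad
\Sigma_B=\RR_B(\GG_A)-i\delta e_{21}.
\end{gathered}
\label{reglaw}
\end{equation}
\emph{(b) This solution is real analytic in $|z|,\phi,\epsilon$. For fixed
$\epsilon$ and large $|z|$, the R transforms in (\ref{reglaw}) are given by their
power series, and it is the only solution of this kind with $\GG_A,\GG_B$ near
zero. Thus the equations determine $g_\epsilon$ everywhere.}

\noindent\emph{(c) If $\GG,\GG_A,\GG_B$ converge along a sequence $\epsilon\to0$
and the limit of $\GG$ is invertible, then the values of $\RR_A$ and $\RR_B$
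converge as well, and the limits satisfy (\ref{BJNlaw}).}
\medskip

The hypothesis in (c) says that the Green's functions and the self-energy in
(\ref{BJNlaw}) exist at $\epsilon=0$, which~\cite{BJN} takes for granted. It can
fail (Section~\ref{haar}), whereas (a) and (b) always hold.

The symbol $\RR_{AB}$ needs a comment. In~\cite{BJN} it is obtained by matching the
element $\GG_{11}$, and only that element is used to compute the density. We shall
see that (\ref{BJNlaw}) is also an identity of power series in $\GG$, with
$\RR_{AB}$ the R transform of $\bA\bB=\diag(AB,A^\dagger B^\dagger)$. One cannot
read $\GG$ as the full $2\times2$ Green's function of $\diag(AB,B^\dagger A^\dagger)$.
That reading is false already for two Ginibre matrices (Section~\ref{elliptic}).
The full Green's function is nevertheless contained in the solution of
(\ref{reglaw}):
\begin{equation}
\tau\!\left[\arr{h}{i\epsilon}{i\epsilon}{h^\dagger}^{-1}\right]
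=\arr{\GG_{11}}{(\GG_A)_{12}/\sqrt{|z|}}{(\GG_B)_{21}/\sqrt{|z|}}{\overline{\GG_{11}}} .
\label{full}
\end{equation}

\section{Free matrices}\label{free}

\subsection{Preliminaries}

We work at $N=\infty$, in a von Neumann algebra $\Al$ with a faithful normal trace
$\tau$, $\tau(1)=1$. Let $\Al_1$ and $\Al_2$ be the unital von Neumann subalgebras
generated by $A$ and by $B$. A \emph{word} is a product $c_1\cdots c_n$, $n\ge1$,
of traceless elements taken alternately from $\Al_1$ and $\Al_2$. By definition,
$A$ and $B$ are \emph{free} if every word has trace zero. This is the large $N$
behavior of independent unitarily invariant ensembles~\cite{VDN}.

Let $L^2$ be the completion of $\Al$ in the norm $\tau(c^\dagger c)^{1/2}$. Let
$E$ be the orthogonal projection on the constants, so that $Ec=\tau(c)$, and let
$E_1$ be the orthogonal projection on the closure of $\Al_1$. These maps act on
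matrices element by element. We use two textbook facts~\cite{TAKESAKI}, neither of
which involves freeness. First, $E_1$ maps $\Al$ into $\Al_1$, preserves the
trace, and satisfies $E_1[cd]=E_1[c]\,d$ for $d\in\Al_1$. Second, a one-sided
inverse in $M_k(\Al)$ is two-sided.

\subsection{R transform}

Let $X\in M_k(\Al)$. The R transform is defined by the Dyson equation: if
$G=E(Q-X)^{-1}$ with $Q\in M_k(\CC)$, then $G=(Q-R_X(G))^{-1}$. It is convenient to
eliminate $Q=G^{-1}+\Sigma$. For invertible $G$ we have
\[
(G^{-1}+\Sigma-X)^{-1}=G+GTG,\qquad T=\big(1-(X-\Sigma)G\big)^{-1}(X-\Sigma).
\]
Hence
\begin{equation}
\Sigma=R_X(G)\quad\Longleftrightarrow\quad
1-(X-\Sigma)G\ \text{ is invertible and }\ E\,T=0 .
\label{Rdef}
\end{equation}
This is the familiar condition that the average T matrix vanishes~\cite{SOVEN}. It
makes sense for singular $G$ too, and we adopt it as the definition.

At $G=0$ we have $E\,T=EX-\Sigma$. By the implicit function theorem, (\ref{Rdef})
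has a unique solution near $(G,\Sigma)=(0,EX)$, analytic in $G$. This
\emph{principal branch} is the usual power series. Further away the R transform
may be multivalued, and $\Sigma=R_X(G)$ means that $\Sigma$ is one of its values.

For constant matrices $C$ and $V$, with $V$ invertible, (\ref{Rdef}) gives
\begin{equation}
R_{X+C}(G)=R_X(G)+C,\qquad
R_{VXV^{-1}}(VGV^{-1})=VR_X(G)V^{-1},\qquad
R_{X^\dagger}(G^\dagger)=R_X(G)^\dagger .
\label{rules}
\end{equation}
The last rule uses $(1-xG)^{-1}x=x(1-Gx)^{-1}$. In this notation $\RR_A=R_{\bA}$
and $\RR_B=R_{\bB}$.

\section{Multiplication law}\label{law}

\subsection{Preliminaries}

Let $K\subset L^2$ be the closed span of the words whose last letter lies in
$\Al_1$, and let $P$ be the orthogonal projection on $K$. Freeness gives
$1\perp K$, so $P+E$ is the orthogonal projection on $K\oplus\CC1$. We claim that
\begin{equation}
Pb=bP\quad(b\in\Al_2),\qquad
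(P+E)\,a=a\,(P+E)\quad(a\in\Al_1),\qquad
E_1P=E_1-E,
\label{proj}
\end{equation}
where $a$ and $b$ act by left multiplication.

To see this, multiply a word of $K$ on the left by an element of $\Al_1$ or
$\Al_2$. The element either merges with the first letter or becomes a new first
factor. Split the first factor into its trace and its traceless part. The result
is a combination of words which still end in $\Al_1$, except that a constant may
appear when an element of $\Al_1$ meets a one-letter word. Also
$\Al_1\subset K\oplus\CC1$. So $K$ is invariant under $\Al_2$, and $K\oplus\CC1$ is
invariant under $\Al_1$. Both algebras are closed under adjoints, which gives the
two commutation relations. The inclusion $\Al_1\subset K\oplus\CC1$ gives
$E_1(P+E)=E_1$, which is the third relation.

\subsection{Derivation of the multiplication law by projection}\label{general}

Take any $X\in M_k(\Al_1)$, $Y\in M_k(\Al_2)$ and $Z\in M_k(\CC)$ for which $Z-XY$
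is invertible, and put
\[
\Gamma=(Z-XY)^{-1},\qquad G=E\,\Gamma,\qquad G_X=E[\Gamma X],\qquad G_Y=E[Y\Gamma].
\]
Apply $P+E$ to the equation $Z\Gamma-XY\Gamma=1$. By (\ref{proj}), $P+E$ passes
through $X$ and $P$ passes through $Y$, so
\[
Z(P\Gamma+G)-X(YP\Gamma+G_Y)=1 .
\]
Solving for $P\Gamma$ we find
\[
P\Gamma=\Gamma-\Gamma\,(ZG-XG_Y).
\]
Now apply $E_1$. The left-hand side becomes $E_1\Gamma-G$, and therefore
\begin{equation}
E_1[\Gamma]\,(ZG-XG_Y)=G .
\label{key}
\end{equation}

The law is read off from this identity. Applying $E$ gives
\begin{equation}
G\,(ZG-1)=G_XG_Y .
\label{trace}
\end{equation}
Suppose that $G$ is invertible, and put $\Sigma_X=G^{-1}G_X$ and
$\Sigma_Y=G_YG^{-1}$. Then (\ref{trace}) says that $Z-G^{-1}=\Sigma_X\Sigma_Y$, or
$ZG=1+\Sigma_XG_Y$. Thus (\ref{key}) becomes
\[
\big(1-(X-\Sigma_X)G_Y\big)^{-1}=G^{-1}E_1[\Gamma].
\]
Multiply by $X-\Sigma_X$ on the right and apply $E$. The result is
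$G^{-1}G_X-\Sigma_X=0$, so $\Sigma_X=R_X(G_Y)$ by (\ref{Rdef}). The same argument
for $\Gamma^\dagger=(Z^\dagger-Y^\dagger X^\dagger)^{-1}$, with the two algebras
interchanged, gives $\Sigma_Y^\dagger=R_{Y^\dagger}(G_X^\dagger)$. By (\ref{rules})
this means $\Sigma_Y=R_Y(G_X)$. We have proved that
\begin{equation}
Z-G^{-1}=R_X(G_Y)\,R_Y(G_X),\qquad G_X=G\,R_X(G_Y),\qquad G_Y=R_Y(G_X)\,G .
\label{XYlaw}
\end{equation}
Nothing was assumed about the means of $X$ and $Y$.

We record the power series form of this result. Given a small invertible $G$,
choose $Z=G^{-1}+R_{XY}(G)$, using the principal branch. Then $E\,\Gamma=G$ and
$\Gamma=G(1+O(G))=(1+O(G))G$. Hence $G_X$ and $G_Y$ are $O(G)$, while
$\Sigma_X=EX+O(G)$ and $\Sigma_Y=EY+O(G)$. All branches in (\ref{XYlaw}) are
therefore principal, and its left-hand side is $R_{XY}(G)$. The last two equations
determine $G_X,G_Y$ as analytic functions of $G$ near zero, so the identity extends
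to singular $G$ by continuity.

For $k=1$ this is the hermitian law of~\cite{BJN}, centered factors included. For
$k=2$ take $X=\bA=[\bA]^L$ and $Y=\bB=[\bB]^R$, and put $\GG_A=[G_X]^L$,
$\GG_B=[G_Y]^R$. The second rule in (\ref{rules}) then turns (\ref{XYlaw}) into
(\ref{BJNlaw}), as an identity of power series with $\RR_{AB}=R_{\bA\bB}$.

\subsection{Multiplication law for non-hermitian matrices}\label{nonherm}

To enter the spectrum we need a regulator. Take $Z=\ZZ$ and
\begin{equation}
X=[\bA-i\delta e_{12}]^L=\arr{A}{-p}{0}{A^\dagger},\qquad
Y=[\bB-i\delta e_{21}]^R=\arr{B}{0}{-p}{B^\dagger},\qquad
p=i\delta e^{i\phi/2}.
\label{XY}
\end{equation}
The purpose of the rotations is to ensure that $p^2\zb=-\epsilon^2$. With
$H=(hh^\dagger+\epsilon^2)^{-1}$ and $H'=(h^\dagger h+\epsilon^2)^{-1}$, the
resolvent is
\begin{equation}
\Gamma=\arr{h^\dagger H}{-pH'B^\dagger}{-pA^\dagger H}{(1+A^\dagger HhB^\dagger)/\zb},
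\label{Gamma}
\end{equation}
and
\begin{equation}
\Gamma X=\arr{h^\dagger HA}{-p\zb H'}{-pA^\dagger HA}{A^\dagger Hh},\qquad
Y\Gamma=\arr{Bh^\dagger H}{-pBH'B^\dagger}{-p\zb H}{HhB^\dagger}.
\label{GXYG}
\end{equation}
To check this, take (\ref{Gamma}) as the definition of $\Gamma$ and multiply out,
using $Hh=hH'$, $h^\dagger H=H'h^\dagger$ and $B^\dagger A^\dagger=\zb-h^\dagger$.
Only the lower right elements in (\ref{GXYG}) are not immediate. They are
\[
\zb^{-1}A^\dagger\big(1-\epsilon^2H+Hh(\zb-h^\dagger)\big)=A^\dagger Hh,\qquad
\zb^{-1}\big(1-\epsilon^2H'+(\zb-h^\dagger)hH'\big)B^\dagger=HhB^\dagger .
\]
The matrix $\ZZ\Gamma-X(Y\Gamma)$ then has upper row
$\big((hh^\dagger+\epsilon^2)H,\ -p(z-AB-h)H'B^\dagger\big)=(1,0)$ and lower row
$(0,1)$. So $\Gamma$ is indeed the inverse of $\ZZ-XY$.

From (\ref{Gamma}) we see that $G_{11}=g_\epsilon(z)$. From (\ref{GXYG}) we get
\begin{align*}
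\det G_X&=|\tau(h^\dagger HA)|^2+\epsilon^2\,\tau(H')\,\tau(A^\dagger HA)>0,\\
\det G_Y&=|\tau(Bh^\dagger H)|^2+\epsilon^2\,\tau(H)\,\tau(BH'B^\dagger)>0 .
\end{align*}
By (\ref{trace}), $G$ is invertible too, so (\ref{XYlaw}) holds. Put
\[
\GG=G,\qquad \GG_A=[G_X]^L,\qquad \GG_B=[G_Y]^R .
\]
By (\ref{rules}) and (\ref{XY}),
\[
R_X(G_Y)=[\RR_A(\GG_B)-i\delta e_{12}]^L,\qquad
R_Y(G_X)=[\RR_B(\GG_A)-i\delta e_{21}]^R .
\]
Thus (\ref{XYlaw}) is exactly (\ref{reglaw}). This proves (a).

The explicit formulas show that the solution is real analytic. As $|z|\to\infty$ we
have $X\to\bA$, $Y\to\bB$, and both $\ZZ\Gamma$ and $\Gamma\ZZ$ tend to $1$. Hence
$\GG_A,\GG_B\to0$, $\Sigma_A\to E\bA$ and $\Sigma_B\to E\bB$, so the branches are
principal for large $|z|$. Eliminating $\GG$ from (\ref{reglaw}) leaves a fixed
point equation for $(\GG_A,\GG_B)$. On a fixed small ball around zero its map has
derivative $O(1/|z|)$, so it has at most one solution there. This proves (b). For
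(c), note that $[\Sigma_A]^L=\GG^{-1}[\GG_A]^R$ and
$[\Sigma_B]^R=[\GG_B]^L\GG^{-1}$ converge, and let $\delta\to0$ in (\ref{reglaw}).
The theorem is proved.

Since $\tau(H)=\tau(H')$, equation (\ref{GXYG}) also gives
\begin{equation}
(\GG_A)_{12}=(\GG_B)_{21}=-i\delta|z|\,\tau(H),\qquad
(\GG_A)_{21}=-i\delta\,\tau(A^\dagger HA),\qquad
(\GG_B)_{12}=-i\delta\,\tau(BH'B^\dagger).
\label{offdiag}
\end{equation}
The inverse matrix in (\ref{full}) has rows $(h^\dagger H,\,-i\epsilon H')$ and
$(-i\epsilon H,\,Hh)$, so (\ref{full}) follows.

Finally, let $A$ and $B$ be unbounded, affiliated with $\Al_1$ and $\Al_2$, and
with all moments finite. Replace them by their spectral truncations. Because
$\|H\|,\|H'\|\le\epsilon^{-2}$, the resolvent identity and H\"older's inequality
show that all elements in (\ref{Gamma}) and (\ref{GXYG}) converge in every $L^q$,
$q<\infty$, as the truncation is removed. The map $E_1$ is a contraction of $L^q$,
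so (\ref{key}) and its counterpart for $\Al_2$ pass to the limit. The remaining
steps are algebraic, and one-sided inverses of affiliated operators are again
two-sided. Hence (a), (c) and (\ref{full}) remain true, with inverses in
(\ref{Rdef}) taken in $\bigcap_qM_2(L^q)$. The power series identity remains true
for formal series, since each coefficient is a polynomial in finitely many
moments.

\subsection{S transform for non-hermitian matrices}

The S transform form of the law is a rearrangement of (\ref{BJNlaw}). Write
$\RR=\RR_{AB}(\GG)$ and suppose that it is invertible. Let $S$ and $S'$ be the
inverses of $[\RR_A(\GG_B)]^L$ and $[\RR_B(\GG_A)]^R$. Then (\ref{BJNlaw}) gives
$[\GG_B]^L=S\RR\GG$ and $[\GG_A]^R=\GG\RR S'$, so that
\[
S^{-1}=\big[\RR_A([S\RR\GG]^R)\big]^L,\qquad
S'^{-1}=\big[\RR_B([\GG\RR S']^L)\big]^R .
\]
These are the equations by which~\cite{BJN} defines the left and right S
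transforms, $S=\SSS_A^{(L)}(\RR\GG)$ and $S'=\SSS_B^{(R)}(\GG\RR)$. Therefore
\begin{equation}
\RR^{-1}=\SSS_B^{(R)}(\GG\RR)\;\SSS_A^{(L)}(\RR\GG).
\end{equation}

\section{Examples}\label{examples}

\subsection{Product of two free elliptic matrices}\label{elliptic}

Let $A$ and $B$ be centered elliptic matrices of unit variance, for instance
Ginibre or GUE matrices. The R transform of such a matrix keeps the off-diagonal
elements of its argument and multiplies the diagonal ones by a constant, which is
zero for Ginibre matrices~\cite{JNPZ,BS}. By (b), this formula holds along our
solution for large $|z|$, and hence for all $z\ne0$.

The symmetry $(A,B)\to(-A,-B)$ makes the diagonal elements of $\GG_A$ and $\GG_B$
vanish. By (\ref{offdiag}) we can write
\[
\GG_A=-i\arr{0}{y}{x}{0},\qquad \GG_B=-i\arr{0}{x'}{y}{0},\qquad x,x',y>0 .
\]
With $r=|z|$, the system (\ref{reglaw}) becomes
\[
x=x'=\frac{y}{r+y^2},\qquad y=\frac{x+\delta}{r+(x+\delta)^2},\qquad
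\GG=\diag\!\left(\frac{e^{-i\phi}}{r+(x+\delta)^2},\ \frac{e^{i\phi}}{r+y^2}\right).
\]
Both $x$ and $y$ are at most $1/(2\sqrt r)$, and
$(r+y^2)(r+(x+\delta)^2)=1+\delta/x\ge1$. At any limit point as $\delta\to0$ we have
$x^2(r+y^2)=xy=y^2(r+x^2)$, so $x=y$. It follows that $x(r+x^2-1)=0$ and
$r+x^2\ge1$, that is, $x^2=\max(1-r,0)$.

The limit in (c) therefore exists for every $z\ne0$, and
$\GG_{11}\to e^{-i\phi}/\max(r,1)$. This gives the known density
$\rho=1/(2\pi|z|)$ on the unit disc~\cite{BJW,BJN}. By (\ref{full}), the
off-diagonal elements of the full Green's function of $AB$ tend to
$-i\sqrt{(1-r)/r}$ inside the disc, in agreement with the eigenvector correlator
found in~\cite{BSV}.

For Ginibre matrices the right-hand side of the first equation in (\ref{BJNlaw})
is a product of two off-diagonal matrices. So $\GG$ is diagonal for every solution
of (\ref{BJNlaw}), and it cannot be the full Green's function inside the disc.

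\subsection{A Haar unitary factor}\label{haar}

Let $A$ be a Haar unitary, $B=1$ and $0<|z|<1$. Then $h$ is invertible and
$\tau(h^{-1})=-\sum_{n\ge0}z^n\tau(A^{-n-1})=0$. As $\epsilon\to0$, (\ref{Gamma})
gives $\Gamma\to\diag(h^{-1},(h^\dagger)^{-1})$, so $\GG\to0$. The full Green's
function (\ref{full}) tends to zero as well. Neither limit has the form
$(\ZZ-\Sigma)^{-1}$ with finite $\Sigma$. The hypothesis in (c) thus fails on an
open set, on which the regularized law (\ref{reglaw}) still holds.

\section{Summary}

We have derived the non-hermitian multiplication law from the commutation
relations (\ref{proj}) and the explicit inverse (\ref{Gamma}). The first gives the
law for any product of free matrix-valued variables at any point where the
resolvent and the inverse of its average exist. The second places the regularized
Green's function of $AB$ inside such a resolvent and accounts for the rotations.
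The resulting equations hold for all $z\ne0$ and $\epsilon>0$, and they yield the
eigenvector correlator together with the density. As in~\cite{BJN}, all statements
refer to the order of limits in which $N\to\infty$ comes first. Convergence of the
finite $N$ eigenvalue distributions is a separate question.

\end{document}
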